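\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}
\title{Prime Self-injective Rings Need Not Be Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field we construct a prime, local, right self-injective algebra which is not a division ring. Thus a semiprime right self-injective ring need not be von Neumann regular. More generally, every regular right self-injective algebra has the form $R/J(R)$, with $R$ semiprime, right self-injective and with essential radical. These results come from an infinite dimensional form of the self-injectivity of Frobenius algebras: if a connected graded algebra is a directed union of Frobenius algebras, free over one another, then its maximal right ring of quotients is right self-injective. This applies to the Steenrod algebra and to the nil-Coxeter algebra of the infinite symmetric group.
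\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring and $J(R)$ its Jacobson radical. $R$ is called right self-injective if the module $R_R$ is injective. There are two classical sources of such rings. The first is duality. Frobenius algebras are self-injective, and so are the duals $C^*$ of co-Frobenius coalgebras (see \cite{GN}). By \cite{I}, these coalgebras are exactly the ones satisfying the one-sided self-duality $C\cong Rat(C^*_{C^*})$. In these examples the socle is essential, so a nonzero radical always contains a nonzero nilpotent ideal. The second source is localization. The maximal right ring of quotients $Q(T)$ of a right nonsingular ring $T$ is right self-injective and von Neumann regular (\cite{JW}, \cite{U1}), and here the radical is zero.

Utumi proved that for every right self-injective ring $R$, the radical equals the right singular ideal and $R/J(R)$ is regular and right self-injective \cite{U2}. So for these rings the conditions ``regular'', ``semiprimitive'' and ``right nonsingular'' are equivalent. It is natural to ask whether ``semiprime'' is equivalent to them as well, and in particular whether a prime right self-injective ring must be regular. The answer is yes for commutative rings and for rings with essential socle. A positive answer in general would bring all prime right self-injective rings under the structure theory of \cite{G2}; for instance, they would all be primitive \cite{G1}.

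Semiprime and prime rings with nonzero singular ideal were found by Osofsky \cite{O}, Lawrence \cite{L1} and Brown \cite{Br}. The difficulty is to obtain self-injectivity, since for a singular ring $T$ the ring $Q(T)$ can be smaller than the injective hull of $T$. The question of when the two coincide was studied for group algebras by Brown and Lawrence \cite{BL}. In another direction, Adams and Margolis \cite{AM} and Moore and Peterson \cite{MP} showed that the Steenrod algebra and similar unions of Frobenius algebras are injective as \emph{graded} modules (see \cite{Ma}, and \cite{Ba} for ungraded unions). This does not give self-injective rings, because a countable self-injective ring is quasi-Frobenius \cite{L2}. We know of no earlier example of a semiprime right self-injective ring which is not regular.

Our main result answers the question negatively, and shows that no condition on $R/J(R)$ can change the answer. Every nonzero regular right self-injective algebra $S$ is isomorphic to $R/J(R)$ for a semiprime right self-injective algebra $R$ with essential radical, and $R$ can be taken prime if $S$ is prime (Theorem \ref{main}). When $S$ is the base field we obtain a prime local ring. In contrast with the symmetry found for coalgebras in \cite{I}, this ring is self-injective on one side only (Theorem \ref{local}). We do not decide whether a semiprime ring which is self-injective on both sides must be regular.

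The rings are built from direct limits of Frobenius algebras, whereas the algebras $C^*$ are inverse limits of finite dimensional algebras. We prove that $Q(A\otimes S)$ is right self-injective for every connected graded locally Frobenius algebra $A$ (Theorem \ref{inj}). The point is that a cyclic module with a nonzero map to the ring contains a nonzero finitely presented submodule of a very simple form. We find it by measuring degrees downward from the top of the Frobenius subalgebras. As a consequence we also get a version of the Larson--Sweedler theorem for locally finite connected graded Hopf algebras.

\section{Preliminary results}

Throughout, $K$ is a field and $\otimes=\otimes_K$. Regular means von Neumann regular. For a subset $X$ of a ring $T$, we write $l(X)$ and $r(X)$ for its left and right annihilators in $T$. If $N\subseteq M$ are right $T$-modules and $m\in M$, we put $m^{-1}N=\{x\in T\mid mx\in N\}$.

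We use two standard facts about a regular ring $S$ (see \cite{G2}). A nonzero element of a free right $S$-module is not annihilated by an essential right ideal. Moreover, its annihilator is $(1-e)S$ for some idempotent $e\neq 0$. The following lemma is in \cite{U2} and \cite[\S 13A]{La}.

\begin{lemma}\label{utumi}
If $E$ is an injective module, the radical of ${\rm End}(E)$ consists of the endomorphisms with essential kernel. If $R$ is right self-injective, then $R/J(R)$ is regular and right self-injective.
\end{lemma}

Let $T$ be a ring and $E$ the injective hull of $T_T$. A right ideal $D$ is \emph{dense} if $l(a^{-1}D)=0$ for all $a\in T$. A dense right ideal is essential and annihilates no nonzero element of $E$. The maximal right ring of quotients of $T$ is
$$Q(T)=\{q\in E\mid q^{-1}T \hbox{ is dense}\}.$$
If $Q(T)=E$, then $Q(T)$ is right self-injective and left multiplication gives an isomorphism $Q(T)\cong{\rm End}_T(E)$; see \cite[\S 4.3]{Lk}. The next criterion is also classical.

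\begin{lemma}\label{crit}
Suppose that every homomorphism from a right ideal of $T$ to $T$ extends to a homomorphism from a dense right ideal to $T$. Then $Q(T)=E$.
\end{lemma}
\begin{proof}
Let $q\in E$ and $I=q^{-1}T$. Extend the map $x\mapsto qx$ from $I$ to a map $D\rightarrow T$ with $D$ dense. This extension has the form $x\mapsto q'x$ for some $q'\in E$, and it suffices to show that $q=q'$. If not, choose $a\in T$ with $0\neq y=(q-q')a\in T$, and then $x\in a^{-1}D$ with $yx\neq 0$. We have $qax=yx+q'ax\in T$, so $ax\in I$. Therefore $yx=(q-q')ax=0$, a contradiction.
\end{proof}

Graded algebras $A=\bigoplus_{d\geq 0}A_d$ will be connected, that is, $A_0=K$. We write $A^+=\bigoplus_{d>0}A_d$ and put $A_d=0$ for $d<0$. Let $B$ be a finite dimensional graded Frobenius algebra and $n(B)$ its top degree. The left and right socles of $B$ are one dimensional, so both equal $B_{n(B)}=K\omega_B$, where we fix a generator $\omega_B$. It follows that the multiplication pairings
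$$B_i\times B_{n(B)-i}\longrightarrow K\omega_B$$
are non-degenerate. Conversely, this property implies that $B$ is Frobenius.

We call a graded algebra $A$ \emph{locally Frobenius} if it is the union of a directed family $\Bb$ of finite dimensional graded Frobenius subalgebras such that $B'$ is free as a left and as a right $B$-module whenever $B\subseteq B'$ belong to $\Bb$. For a chain $\Bb$ this is essentially the notion of $P$-algebra of \cite{Ma}.

We fix such an algebra $A$ and a nonzero regular $K$-algebra $S$, and we put
$$T=A\otimes S,\qquad T_d=A_d\otimes S.$$
We regard $A$ and $S$ as commuting subalgebras of $T$. The letters $B,B',B'',B_i$ stand for members of $\Bb$, except that $B_j$ with $j$ a degree denotes a homogeneous component.

\begin{lemma}\label{basic}
Let $B\subseteq B'$.
\begin{enumerate}
\item[(i)] Let $H$ be a right ideal of $S$, and let $0\neq x\in B\otimes H$ have its lowest component in degree $d$. Then there is $b\in B_{n(B)-d}$ such that $xb=\omega_Bs$ with $0\neq s\in H$.
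\item[(ii)] The left $B$-module $B'$ has a homogeneous basis in which one element $t(B,B')$ has degree $n(B')-n(B)$ and all the others have smaller degree. We may and do assume that $\omega_B\,t(B,B')=\omega_{B'}$.
\item[(iii)] In $T$ we have $r(\omega_B)=B^+T$ and $l(B^+)=T\omega_B$.
\item[(iv)] Let $(e_i)$ be idempotents of $S$ such that $\sum_i e_iS$ is essential in $S$, and let $B_i\in\Bb$ be arbitrary. Then $\sum_i\omega_{B_i}e_iT$ is essential in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write the lowest component as $\sum_k b_ks_k$, where $(b_k)$ is a basis of $B_d$, $s_k\in H$ and $s_1\neq0$. Choose $b\in B_{n(B)-d}$ with $b_1b=\omega_B$ and $b_kb=0$ for $k\neq 1$. The higher components of $x$ are killed by $b$, so $xb=\omega_Bs_1$.

(ii) Lift a homogeneous basis of $B'/B^+B'$ to $B'$. The lifts generate $B'$ over $B$, and they form a basis by a dimension count, since $B'$ is free. The top component of $B'$ then has as a basis the products $\omega_Bt$, with $t$ a basis element of maximal degree. This component is one dimensional, so there is only one such $t$.

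(iii) The equalities hold in $B$, and $T$ is the union of the algebras $B'\otimes S$, which are free over $B$ on both sides.

(iv) By (i), a nonzero right ideal $X$ of $T$ contains some $\omega_Bs$ with $0\neq s\in S$. After multiplying on the right by an element of $S$, we may assume that $s\in\sum_{i\in F}e_iS$ with $F$ finite. Choose $B'$ containing $B$ and the $B_i$ for $i\in F$. By (ii), the nonzero element $\omega_{B'}s$ lies both in $X$ and in $\sum_{i\in F}\omega_{B_i}e_iT$.
\end{proof}

For $B\in\Bb$ and a nonzero idempotent $e\in S$, consider the right ideal
$$P(B,e)=B^+T+(1-e)T.$$
It is proper, as it is annihilated on the left by $\omega_Be$.

\begin{lemma}\label{ext}
Every homomorphism $h:P(B,e)\rightarrow T$ is the left multiplication by an element of $T$.
\end{lemma}
\begin{proof}
The space $h(B^+)$ lies in some $B'\otimes S$ with $B'\supseteq B$. This is a free, hence injective, right $B$-module. So there is $c_0\in T$ with $h(b)=c_0b$ for all $b\in B^+$. Put $c=c_0e+h(1-e)$. Then $c(1-e)=h(1-e)$, and for $b\in B^+$ we have
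$$cb=c_0be+h((1-e)b)=h(b)e+h(b)(1-e)=h(b).$$
Thus $h$ agrees with the multiplication by $c$ on a set of generators.
\end{proof}

Our examples come from nil-Coxeter algebras (see \cite{Kh}). Let $\Sy_m$ be the symmetric group on $\{1,\dots,m\}$, and let $\ell(w)$ be the number of inversions of $w$. The algebra $N^{(m)}$ has a basis $(u_w)_{w\in\Sy_m}$, with
$$u_vu_w=u_{vw}\ \hbox{ if }\ \ell(vw)=\ell(v)+\ell(w),\qquad u_vu_w=0\ \hbox{ otherwise}.$$
It is graded by $\ell$. Put $N=\bigcup_m N^{(m)}$, and write $u_k$ for the basis element of the transposition $(k,k+1)$. Then $u_k^2=0$, and basis elements of permutations of disjoint intervals commute and have nonzero product. Let $z_m\in\Sy_{2m}$ be the involution which exchanges $i$ and $i+m$ for $1\leq i\leq m$.

\begin{lemma}\label{nil}
The algebra $N$ is locally Frobenius, with $\Bb=\{N^{(m)}\mid m\geq 1\}$. For $v,w\in\Sy_m$ we have $u_vu_{z_m}u_w=u_{vz_mw}$, and distinct pairs $(v,w)$ give distinct basis elements. For $x\in N^{(m)}$ we have $xu_{z_m}=u_{z_m}x'$ for some $x'\in N$ commuting with $N^{(m)}$.
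\end{lemma}
\begin{proof}
Let $w_0$ be the longest element of $\Sy_m$. We have $u_vu_w=u_{w_0}$ exactly when $w=v^{-1}w_0$, so $N^{(m)}$ is Frobenius. The coset representatives of minimal length give left and right bases of $N^{(m')}$ over $N^{(m)}$ for $m'\geq m$.

For $1\leq i\leq m$, the permutation $vz_mw$ sends $i$ to $w(i)+m$ and $i+m$ to $v(i)$. Hence it determines $v$ and $w$, and it has $\ell(v)+m^2+\ell(w)$ inversions. Since $\ell(z_m)=m^2$, this proves the second assertion. Finally, $v'=z_mvz_m$ permutes $\{m+1,\dots,2m\}$ and has the same length as $v$, so $u_vu_{z_m}=u_{z_m}u_{v'}$.
\end{proof}

\section{The Main result}

We keep the notation $T=A\otimes S$, with $A$ locally Frobenius and $S$ regular.

\begin{proposition}\label{key}
Let $I$ be a right ideal of $T$ with $l(I)\neq 0$. Then there are $a\in T$, $B\in\Bb$ and a nonzero idempotent $e\in S$ such that $a^{-1}I=P(B,e)$.
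\end{proposition}
\begin{proof}
Fix $0\neq y\in l(I)$, and let $y_\delta\in A_\delta\otimes S$ be its lowest component. Call a triple $(s,B,d)$, with $s\in S$, $B\in\Bb$ and $d\geq0$, \emph{admissible} if
$$y_\delta s\neq 0\qquad\hbox{and}\qquad sB_j\subseteq I\ \hbox{ for all }j>n(B)-d.$$
Every triple $(1,B,0)$ is admissible.

If $(s,B,d)$ is admissible and $B\subseteq B'$, then $(s,B',d)$ is admissible too. Indeed, with the basis $(t_i)$ of Lemma \ref{basic}(ii) we have
\begin{equation}\label{dec}
B'_j=\bigoplus_i B_{j-\deg t_i}\,t_i ,
\end{equation}
and $j>n(B')-d$ implies $j-\deg t_i>n(B)-d$.

It follows that $d\leq\delta$ for every admissible triple. To see this, enlarge $B$ so that $y\in B\otimes S$. The lowest component of $ys$ has degree $\delta$, so by Lemma \ref{basic}(i) there is $b\in B_{n(B)-\delta}$ with $ysb\neq0$. Then $sb\notin I$, which forces $n(B)-\delta\leq n(B)-d$.

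We can therefore choose an admissible triple $(s,B,d)$ with $d$ as large as possible. Put $n=n(B)$ and $V=B_{n-d}\otimes S$. This is a free right $S$-module of finite rank. As $S$ commutes with $A$, admissibility gives
\begin{equation}\label{kill}
sVB^+T\subseteq I .
\end{equation}
For $B'\supseteq B$ consider the $S$-submodule
$$W_{B'}=\{v\in V\mid sv\,t(B,B')\in I\}.$$
If $B'\subseteq B''$, then $t(B,B')t(B',B'')-t(B,B'')$ is annihilated on the left by $\omega_B$, so it lies in $B^+T$. By (\ref{kill}) we get $W_{B'}\subseteq W_{B''}$. Hence the union $W$ of all the $W_{B'}$ is a submodule of $V$.

We claim that $W$ is not essential in $V$. Suppose that it is (this includes the case $V=0$). Since $B_{n-d}$ is finite dimensional, the right ideal $H=\{s'\in S\mid B_{n-d}\,s'\subseteq W\}$ is essential in $S$. So there is $s'\in H$ with $y_\delta ss'\neq0$. Choose $B'\supseteq B$ with $B_{n-d}\,s'\subseteq W_{B'}$. Then
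$$ss'B_{n-d}\,t(B,B')\subseteq I\qquad\hbox{and}\qquad ss'B_j\subseteq I\ \hbox{ for }j>n-d.$$
Now let $j\geq n(B')-d$. In (\ref{dec}) we have $j-\deg t_i>n-d$, except when $j=n(B')-d$ and $t_i=t(B,B')$, in which case equality holds. Therefore $ss'B'_j\subseteq I$. This shows that $(ss',B',d+1)$ is admissible, against the choice of $d$. The claim is proved.

Choose $0\neq v\in V$ with $vS\cap W=0$, and let $(1-e)S$ be the annihilator of $v$ in $S$, where $e$ is a nonzero idempotent. Put $a=sv$. Then $a=ae$, and (\ref{kill}) gives $P(B,e)\subseteq a^{-1}I$.

For the other inclusion, suppose that $ax\in I$ and $x\notin P(B,e)$. Then $ex\notin B^+T$, so $\omega_Bex$ is a nonzero element of $B'\otimes eS$ for some $B'\supseteq B$. Put $t=t(B,B')$. By Lemma \ref{basic}(i), there are $b\in B'$ and $0\neq s'\in eS$ with
$$\omega_Bexb=\omega_{B'}s'=\omega_Bts'.$$
Thus $exb-ts'\in B^+T$. Since $aexb=axb\in I$, we deduce from (\ref{kill}) that $svs't=ats'\in I$. This means that $vs'\in W$, so $vs'=0$. Then $s'\in eS\cap(1-e)S=0$, a contradiction.
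\end{proof}

\begin{theorem}\label{inj}
Let $A$ be a connected graded locally Frobenius algebra, $S$ a regular algebra and $T=A\otimes S$. Then $Q(T)$ is the injective hull of $T_T$, and it is a right self-injective ring.
\end{theorem}
\begin{proof}
By Zorn's Lemma, any homomorphism from a right ideal to $T$ extends to a homomorphism $f:I\rightarrow T$ which cannot be extended to a larger right ideal. By Lemma \ref{crit} it is enough to prove that $I$ is dense.

Suppose that $l(a_0^{-1}I)\neq0$ for some $a_0\in T$. Apply Proposition \ref{key} to the right ideal $a_0^{-1}I$. We obtain an element $a\in a_0T$ with $a^{-1}I=P(B,e)$. This right ideal is proper, so $a\notin I$. By Lemma \ref{ext} there is $c\in T$ such that $f(ax)=cx$ for all $x\in a^{-1}I$. Then
$$i+ax\longmapsto f(i)+cx\qquad(i\in I,\ x\in T)$$
is a well defined extension of $f$ to $I+aT$, a contradiction.
\end{proof}

\begin{proposition}\label{rad}
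Suppose moreover that $S$ is right self-injective, and put $R=Q(T)$. Then the inclusion $S\subseteq R$ induces an isomorphism $S\cong R/J(R)$. If $A\neq K$, then $J(R)$ is an essential right ideal of $R$.
\end{proposition}
\begin{proof}
By Theorem \ref{inj} and Lemma \ref{utumi}, an element of $R$ is in $J(R)$ if and only if it annihilates an essential right ideal of $T$. For $0\neq s\in S$ we have $r(s)=(1-e)T$ with $e\neq0$ idempotent, and this is not essential. So $S\cap J(R)=0$.

Let $q\in R$. Call a nonzero idempotent $e\in S$ \emph{good} if
$$q\,\omega_{B}e=s_0\,\omega_{B}e\quad\hbox{ for some }B\in\Bb\hbox{ and }s_0\in S.$$
We show that every nonzero right ideal $H$ of $S$ contains a good idempotent. The essential right ideal $q^{-1}T$ meets $A\otimes H$. By Lemma \ref{basic}(i) and the regularity of $S$, it contains $\omega_Be$ for some $B$ and some nonzero idempotent $e\in H$. The element $q\omega_Be\in T$ is annihilated on the right by $B^+$ and by $1-e$. By Lemma \ref{basic}(iii), it equals $c\,\omega_Be$ for some $c\in T$. Write $c=s_0+c^+$ with $s_0\in S$ and $c^+\in (B')^+\otimes S$, where $B'\supseteq B$. Multiplying on the right by $t(B,B')$, we get
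$$q\,\omega_{B'}e=c\,\omega_{B'}e=s_0\,\omega_{B'}e,$$
so $e$ is good.

Take a maximal family $(e_i)$ of good idempotents for which the sum $\sum_i e_iS$ is direct. By the above, this sum is essential in $S$. Write $q\omega_{B_i}e_i=s_i\omega_{B_i}e_i$. As $S_S$ is injective, there is $s\in S$ with $se_i=s_ie_i$ for all $i$. Then $q-s$ annihilates $\sum_i\omega_{B_i}e_iT$, which is essential by Lemma \ref{basic}(iv). Hence $q-s\in J(R)$, and $R=S\oplus J(R)$.

If $A\neq K$, choose $B\neq K$. The right ideal $\omega_BT$ is essential in $T$ by Lemma \ref{basic}(iv), and so it is essential in $R_T$. Since $\omega_B^2=0$, we get $\omega_B\in J(R)$. Thus $J(R)$ contains $\omega_BT$ and is essential.
\end{proof}

Finite dimensional Hopf algebras are Frobenius \cite{LS} and are free over their Hopf subalgebras \cite{NZ}. So the case $S=K$ gives the following.

\begin{corollary}\label{hopf}
Let $H$ be a connected graded Hopf algebra which is a directed union of finite dimensional graded Hopf subalgebras, for example the mod $2$ Steenrod algebra. Then $Q(H)$ is a local right self-injective algebra with residue field $K$.
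\end{corollary}

\begin{remark}\rm
The grading cannot be omitted. Let $A$ be the algebra with basis $t^\alpha$, for $\alpha\in\mathbb{Z}[1/2]$ with $0\leq\alpha<1$, where $t^\alpha t^\beta=t^{\alpha+\beta}$ and $t^\gamma=0$ for $\gamma\geq1$. It is the union of the Frobenius algebras $K[t^{1/2^n}]$, which are free over one another. Let $I$ be spanned by the $t^\alpha$ with $\alpha>1/2$, and let $\beta_n$ increase strictly to $1/2$. The formula $f(t^\alpha)=\sum_nt^{\alpha+\beta_n}$ defines a homomorphism $I\rightarrow A$. Every dense ideal contains some $t^\gamma$ with $\gamma<1/2$. An extension of $f$ to $t^\gamma A$ would be the multiplication by an element of $A$ involving all the $t^{\beta_n}$, which is impossible. Hence $Q(A)$ is not the injective hull of $A$.
\end{remark}

We now take for $A$ the nil-Coxeter algebra $N$.

\begin{proposition}\label{prime}
The ring $Q(N\otimes S)$ is semiprime. It is prime if $S$ is prime.
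\end{proposition}
\begin{proof}
Let $x=\sum_v u_vx_v$ and $y=\sum_w u_wy_w$ be nonzero elements of $N^{(m)}\otimes S$, with $x_v,y_w\in S$. By Lemma \ref{nil}, for $s\in S$ we have
$$x\,(u_{z_m}s)\,y=\sum_{v,w}u_{vz_mw}\,x_vsy_w ,$$
and this is nonzero as soon as one of the products $x_vsy_w$ is nonzero. Such an $s$ exists if $x=y$, because $S$ is regular. It exists for all $x,y$ if $S$ is prime. So $N\otimes S$ is semiprime, respectively prime. Every nonzero ideal of $Q(N\otimes S)$ meets $N\otimes S$, so the property passes to $Q(N\otimes S)$.
\end{proof}

\begin{theorem}\label{local}
The algebra $R=Q(N)$ is prime, local and right self-injective, and $J(R)\neq0$. In particular, it is not regular, not primitive and not right nonsingular. Moreover, $R$ is not left self-injective.
\end{theorem}
\begin{proof}
All but the last assertion follow from Theorem \ref{inj} and Propositions \ref{rad} and \ref{prime}, with $S=K$. For the last one we construct a non-invertible element $c\in R$ with zero left annihilator in $R$.

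Write $\omega_m$ for the top element of $N^{(m)}$, and put $g_m=u_{z_m}\omega_m$. A right ideal $X$ of $N$ which contains infinitely many $g_m$ is dense. Indeed, let $a,y\in N$ with $y\neq0$, and take $m$ with $g_m\in X$ and $a,y\in N^{(m)}$. By Lemma \ref{nil} we have $ag_m=g_ma'\in X$ and $yg_m\neq0$.

We define by induction right ideals $I_j$ and elements $c_j,p_j,v_j$ of $N$ such that
$$p_jI_j=0,\qquad c_jv_j=0,\qquad p_jv_j\neq0 .$$
Start with $I_0=u_1N$, $c_0=0$, $p_0=u_1$ and $v_0=1$. Given the data for $j$, choose $m\geq j$ with $p_jv_j\in N^{(m)}$, and put $\xi=u_{m+1}$ and $\eta=u_{m+3}$. The elements $\xi$, $\eta$ and $p_jv_j$ commute, and their product is a nonzero element of $N^{(M)}$, where $M=m+4$. Choose $b\in N^{(M)}$ with $p_jv_j\xi\eta b=\omega_M$, and put
$$x_j=v_j\xi b,\qquad I_{j+1}=I_j+x_jN,\qquad c_{j+1}=c_j+u_{z_M}\eta p_j,$$
$$p_{j+1}=\xi p_j,\qquad v_{j+1}=v_j\eta .$$
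Then $p_{j+1}I_{j+1}=0$ because $\xi^2=0$, and $c_{j+1}v_{j+1}=0$ because $\eta^2=0$. Also $p_{j+1}v_{j+1}=p_jv_j\xi\eta\neq0$, so the induction continues. Furthermore, $c_{j+1}-c_j$ annihilates $I_j$, and $c_{j+1}x_j=g_M$.

The left multiplications by the $c_j$ therefore fit together into a homomorphism $\bigcup_jI_j\rightarrow N$. Since $R_N$ is injective, this is the multiplication by some $c\in R$. We have $cu_1=0$, so $c\in J(R)$. On the other hand, $cN\cap N$ contains infinitely many $g_M$, so it is dense and $c$ has zero left annihilator in $R$. If $R$ were left self-injective, the map $Rc\rightarrow R$, $qc\mapsto q$, would be the right multiplication by an element $c'$. Then $cc'=1$, which is impossible.
\end{proof}

\begin{theorem}\label{main}
For a nonzero $K$-algebra $S$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is regular and right self-injective.
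\item[(ii)] $S\cong R/J(R)$ for some right self-injective algebra $R$.
\item[(iii)] $S\cong R/J(R)$ for some semiprime right self-injective algebra $R$ whose radical is an essential right ideal.
\end{enumerate}
If these conditions hold and $S$ is prime, the algebra $R$ in {\rm (iii)} can be chosen to be prime.
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) is Lemma \ref{utumi}.

(i)$\Rightarrow$(iii) Take $R=Q(N\otimes S)$. It is right self-injective by Lemma \ref{nil} and Theorem \ref{inj}. By Proposition \ref{rad}, its radical is essential and $R/J(R)\cong S$. By Proposition \ref{prime}, it is semiprime, and it is prime when $S$ is prime.
\end{proof}

\end{document}
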